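# Brownian motion in unbounded convex domains: exact tails from a reverse Carleman inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics, including constants and prefactors, of the tails of the exit place and exit time of Brownian motion from convex horns in ℝⁿ. The exit place formula is an n-dimensional Ahlfors–Warschawski theorem. It needs no symmetry or smoothness and holds under a necessary and sufficient integral condition. The two formulas settle both critical integrability problems left open by Bañuelos and Carroll. We also determine the logarithmic asymptotics of both tails in every unbounded convex domain that contains no open cone.

## 1. Introduction

Let $B$ be standard Brownian motion in $\mathbb R^n$, $n\ge2$. Let $\tau$ be its exit time from a domain $D$, and put $B^*=\sup_{s\le\tau}|B_s|$.

### Previous results

For cones, Burkholder [Bu] found the critical moment of $\tau$. DeBlassie [D1] and Bañuelos–Smits [BS] proved exact formulas $\mathbf P_z(\tau>t)\sim h(z)t^{-p}$.

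For the regions $\{|y|<Ax^\alpha\}$, $0<\alpha<1$, the results on $\tau$ are logarithmic. After Bañuelos–DeBlassie–Smits [BDS] and Li [Li], Lifshits and Shi [LS] proved
$$\log\mathbf P_z(\tau>t)\sim-l\,t^{(1-\alpha)/(1+\alpha)}$$
with an explicit $l$. Van den Berg [vdB] treated the heat kernel.

Bañuelos and Carroll [BC] found the asymptotics of $\log\mathbf P_z(|B_\tau|>r)$. In the plane they obtained more from Warschawski's conformal mapping estimates [W]. They left open whether the critical exponential moment is finite, for $|B_\tau|$ when $n\ge3$ and for $\tau$ even in the planar parabola.

DeBlassie [D2, D4] extended the logarithmic results to other horns, and Li [Li] gave bounds for more general convex domains. Harmonic functions in smooth horns with cross-sections of fixed shape were studied in [CL, D3]; see also the asymptotic theory in [KM].

I know of no previous exact asymptotics for $\tau$ in these domains, and of no sharp logarithmic law for general convex domains.

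### Notation

Let $D$ be open and convex. Let $K=\{e: D+se\subset D\text{ for all }s\ge0\}$ be its recession cone, and $L=\operatorname{span}K$. We have $L=\{0\}$ exactly when $D$ is bounded, and $L=\mathbb R^n$ exactly when $D$ contains an open cone. We always assume $0<\dim L<n$.

Write $z=(x,y)$ and $B=(X,Y)$ in $L\times L^\perp$. The sections $\Omega_x=\{y:(x,y)\in D\}$ are bounded and convex. Let $V(x)$ be the first Dirichlet eigenvalue of $-\Delta$ on $\Omega_x$, with $V=\infty$ for empty sections. Let $\phi_x>0$ be the $L^2$-normalized eigenfunction, and put
$$a(x)=V(x)^{-1/2},\qquad m(x)=\int\phi_x\,dy .$$
The number $a(x)$ is comparable to the inradius of $\Omega_x$. We write $\|\cdot\|$ for the norm of $L^2(dy)$.

Call $D$ a **convex horn** if $K$ is a ray, coordinates are chosen so that $D$ projects onto $\{x>0\}$, and $\operatorname{diam}\Omega_x\le Ca(x)$ for $x\ge1$. The sections may have corners and may keep changing shape. Fix $x_*\ge1$ and put
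$$f(x)=V(x)^{-1/4}\exp\int_{x_*}^x\sqrt{V(s)}\,ds .$$

### New results

**Theorem 1 (exit place).** *In every convex horn the limits*
$$h(z)=\lim_{r\to\infty}\frac{f(r)}{m(r)}\mathbf P_z(B^*>r)=2\lim_{r\to\infty}\frac{f(r)}{m(r)}\mathbf P_z(|B_\tau|>r)$$
*exist and are finite. They are positive if and only if*
$$\int_1^\infty \frac{a(x)}{x^2}\,dx<\infty. \tag{W}$$
*In that case $\|h(x,\cdot)/f(x)-\phi_x\|\to0$, and $h$ is, up to a factor, the only positive harmonic function in $D$ vanishing on $\partial D$.*

The integral in (W) also appears in Ioffe and Pinsky's work on Martin boundaries [IP].

**Theorem 2 (exit time).** *Let $D$ be a convex horn satisfying (W). Suppose that $V$ is smooth on $[x_*,\infty)$ and that there*
$$-V'\ge cV/x,\qquad |V^{(j)}|\le C_jV/x^j\quad(j\ge1) \tag{R}$$
*with $c>0$. Define $R(t)$ and $S(t)$ by*
$$t=\int_{x_*}^{R(t)}\frac{ds}{\sqrt{V(s)-V(R(t))}},\qquad S(t)=\frac12\int_0^tV(R(s))\,ds .$$
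*Then, with $h$ as in Theorem 1,*
$$\mathbf P_z(\tau>t)\sim h(z)\,m(R(t))\sqrt{R'(t)}\;e^{-S(t)}\qquad(t\to\infty).$$

**Corollary.** *Let $D=\{x>0,\ y\in x^\alpha\Omega\}$, where $0<\alpha<1$ and $\Omega\ni0$ is any bounded convex domain in $\mathbb R^{n-1}$. Let $\lambda,\phi$ be the first eigenvalue and normalized eigenfunction of $\Omega$. Put $m_\Omega=\int\phi$ and*
$$I=\int_0^1\frac{s^\alpha\,ds}{\sqrt{1-s^{2\alpha}}},\qquad \beta=\Big(\frac{\sqrt\lambda}{I}\Big)^{\frac1{1+\alpha}},\qquad l=\frac{(1+\alpha)\lambda}{2(1-\alpha)\beta^{2\alpha}},\qquad b_0=\frac{\sqrt\lambda}{1-\alpha}.$$
*Normalize $h$ by $\|h(x,\cdot)\|\sim\lambda^{-1/4}x^{\alpha/2}e^{b_0x^{1-\alpha}}$. Then*
$$\mathbf P_z(|B_\tau|>r)\sim\tfrac12m_\Omega\lambda^{1/4}\,h(z)\,r^{\frac{\alpha(n-2)}2}\exp(-b_0r^{1-\alpha}),$$
$$\mathbf P_z(\tau>t)\sim\frac{m_\Omega\,\beta^{\frac{1+\alpha(n-1)}2}}{\sqrt{1+\alpha}}\,h(z)\,t^{\frac{\alpha(n-2)}{2(1+\alpha)}}\exp\big(-l\,t^{\frac{1-\alpha}{1+\alpha}}\big).$$
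*In particular, $\mathbf E_z\exp(b_0|B_\tau|^{1-\alpha})$ and $\mathbf E_z\exp(l\tau^{(1-\alpha)/(1+\alpha)})$ are infinite in every dimension.*

For the parabola $y^2<x$ we have $h(z)=2\sqrt{2/\pi}\,\operatorname{Re}\cosh(\pi\sqrt{z-1/4})$, where $z=x+iy$. Hence
$$\mathbf P_z(\tau>t)\sim\frac{16}{\sqrt{3\pi^3}}\,\operatorname{Re}\cosh\big(\pi\sqrt{z-1/4}\big)\,e^{-3\pi^2t^{1/3}/8}.$$

For the last theorem, translate $D$ so that $0\in D$. For absolutely continuous paths $\gamma:[0,t]\to L$ with $\gamma(0)=0$, put
$$\mathcal A(\gamma)=\frac12\int_0^t\big(|\dot\gamma|^2+V(\gamma)\big)\,ds .$$
Let $\mathcal S(t)$ be the infimum of $\mathcal A$ over paths of duration $t$. Let $\rho(r)$ be the infimum over paths of any duration ending in $\{|x|\ge r\}$. Thus $\rho$ is a distance in the metric $\sqrt V\,|dx|$. Let $p^D_t$ be the killed transition density.

**Theorem 3 (general convex domains).** *In every unbounded convex domain containing no open cone,*
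$$-\log\mathbf P_z(\tau>t)\sim-\tfrac12\log p^D_{2t}(z,z)\sim\mathcal S(t),$$
$$-\log\mathbf P_z(|B_\tau|>r)\sim-\log\mathbf P_z(B^*>r)\sim\rho(r).$$

Carleman's method (see [BC, §4.1]) bounds a solution from above through its $L^2$ norm on sections. Our main tool is a reverse inequality for its *geometric mean* with respect to $\phi_x^2\,dy$. Averaging the logarithm of a solution goes back to Nash and Moser. Here it yields an error $O(x^{-2})$, which is small enough to preserve constants.

## 2. Standard tools

We use Harnack's inequalities, interior estimates, and the Carleson estimate in Lipschitz domains. By convexity, a locally bounded solution vanishing on $\partial D$ is locally $O(\delta)$, where $\delta(z)=\operatorname{dist}(z,\partial D)$.

We also use the following facts about bounded convex domains in $\mathbb R^d$.

* The quantity $\lambda_1^{-1/2}$ is concave under Minkowski combinations [BL]. Hence $a$ is concave where it is positive, and $V$ is convex.
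* The normalized ground state satisfies $|\nabla\phi|\le\sqrt{\lambda_1}\,\|\phi\|_\infty$ (see [Sp]) and $\|\phi\|_\infty\le C\lambda_1^{d/4}$.
* The spectral gap satisfies $\lambda_2-\lambda_1\ge\pi^2/(4\operatorname{diam}^2)$ [SWYY].

If $z_j\in D$ and $|z_j|\to\infty$, every limit point of $z_j/|z_j|$ lies in $K$. Therefore
$$w(r):=\sup\{|y|:(x,y)\in D,\ |x|\le r\}=o(r),\qquad a(x)\le Cw(|x|). \tag{1}$$

Throughout, $u(t,z)=\mathbf P_z(\tau>t)$, so $2u_t=\Delta u$.

**Lemma 1.** *For all $t>0$ we have $|\nabla\log u|\le C/\delta$ and $|\partial_t\log u|\le C/\delta^2$.*

*Proof.* Extended by $1$ for $t\le0$, the function $u$ solves the heat equation on $\mathbb R\times D$ and is nonincreasing in $t$. Harnack's inequality gives $u(t-\delta^2,\cdot)\le Cu(t,z)$ on $B(z,\delta/2)$. By monotonicity the same bound holds at all later times. Now apply interior estimates. ∎

The same gradient bound holds for positive harmonic functions.

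## 3. The reverse Carleman inequality

In Sections 3–5, $D$ is a convex horn and $d=n-1$. The function $a$ is concave, and $0\le a'\le a/x\to0$. Fix $(\frac12,y_0)\in D$. For $1\le x\le x'$, convexity gives
$$\Omega_x\subset\Omega_{x'}\subset y_0+\frac{x'-1/2}{x-1/2}(\Omega_x-y_0). \tag{2}$$
For $x\ge1$ it follows that $|y|\le Ca(x)$ on $\Omega_x$ and $\delta(x,y)\asymp\operatorname{dist}(y,\partial\Omega_x)$.

It also follows that every sequence $x\to\infty$ has a subsequence along which $(D-(x,0))/a(x)$ converges locally to a convex cylinder $\mathbb R\times\Omega$ with $\lambda_1(\Omega)=1$. We call this *rescaling at $x$*. The limits $\Omega$ have a uniform spectral gap, and the rescaled ground states converge uniformly. Exit times converge almost surely, since Brownian motion enters the exterior of the cylinder immediately on reaching its boundary.

Put $\Phi(x,y)=\phi_x(y)$, extended by zero outside $D$.

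**Lemma 2.** *For $x\ge1$, $\Phi$ is locally Lipschitz and $|\Phi_x|\le Cx^{-1}a^{-d/2}$. Consequently $\|\Phi_x\|\le C/x$ and $|m'|\le Cm/x$.*

*Proof.* Take $x'=(1+\varepsilon)x$ and scale so that $a(x)=1$. Denote the two sections by $\Omega\subset\tilde\Omega$, their ground states by $\phi,\tilde\phi$, and their eigenvalues by $1,\tilde\lambda$. By (2) and the gradient bound, $\tilde\lambda=1+O(\varepsilon)$ and $\tilde\phi\le C\varepsilon$ outside $\Omega$.

Let $H$ be harmonic in $\Omega$ with boundary values $\tilde\phi$, so that $0\le H\le C\varepsilon$. In $H^1_0(\Omega)$ write $\tilde\phi-H=c\phi+\psi$ with $\psi\perp\phi$. Then
$$(-\Delta-1)\psi=G:=(\tilde\lambda-1)\tilde\phi+H,\qquad\|G\|_\infty\le C\varepsilon .$$
The gap gives $\|\psi\|\le C\varepsilon$. Normalization and positivity then give $c=1+O(\varepsilon)$. Finally, the identity
$$\psi=e^{\Delta_\Omega+1}\psi+\int_0^1e^{s(\Delta_\Omega+1)}G\,ds$$
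gives $\|\psi\|_\infty\le C\varepsilon$. Thus $\|\tilde\phi-\phi\|_\infty\le C\varepsilon$. The consequences follow from $|\Omega_x|\asymp a^d$ and $m\asymp a^{d/2}$. ∎

Call $v$ *admissible up to $r$* if it is harmonic in $D\cap\{x<r\}$ and vanishes continuously on $\partial D\cap\{x<r\}$. We allow $r=\infty$. For $v=u$, or for $v$ positive and admissible, put $\ell=\log(v/\Phi)$ and
$$N=\|v\|,\qquad g=\int\Phi^2\ell\,dy,\qquad P=\int\Phi^2\frac{v_x}{v}\,dy,\qquad Q=2\int\Phi\Phi_x\ell\,dy .$$

**Proposition 3.** *We have $g\le\log N$. In the sense of distributions in $x$,*
$$2N_t\le N_{xx}-\big(V+\|(v/N)_x\|^2\big)N\qquad(x>0), \tag{3}$$
$$g_x=P+Q,\qquad 2g_t\ge P_x+P^2-V+c\,\frac{x^2}{a^2}Q^2-\frac C{x^2}\qquad(x>1). \tag{4}$$
*The constants $c,C>0$ depend only on $D$. Inequality (3) also holds on $\{N>0\}$ for admissible $v$ of variable sign.*

Here (3) is Carleman's inequality and (4) is its reverse.

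*Proof.* Locally we have $v,\Phi=O(\delta)$, $\nabla\log v=O(\delta^{-1})$ and $\partial_t\log v=O(\delta^{-2})$. The layer $\{\delta<\varepsilon\}$ has local volume $O(\varepsilon)$. Cutting off this layer therefore justifies the differentiations and integrations by parts below, without boundary terms.

Jensen's inequality gives $g\le\log\int\Phi v\le\log N$.

Integrating $(\Delta-2\partial_t)v^2=2|\nabla v|^2$ in $y$ gives
$$NN_{xx}+N_x^2-2NN_t=\|v_x\|^2+\|\nabla_yv\|^2 .$$
Since $\|v_x\|^2=N_x^2+N^2\|(v/N)_x\|^2$ and $\|\nabla_yv\|^2\ge VN^2$, we obtain (3). This step does not use the sign of $v$.

The identity $g_x=P+Q$ follows from $\int\Phi\Phi_x\,dy=0$. Multiply
$$2\partial_t\log v=\Delta\log v+|\nabla\log v|^2$$
by $\Phi^2$, integrate in $y$, and complete the square:
$$2g_t=P_x+\|\Phi\ell_x\|^2+\|\Phi\nabla_y\ell\|^2-V-\|\Phi_x\|^2 .$$
Since $P=\int\Phi^2\ell_x$, we have $\|\Phi\ell_x\|^2\ge P^2$.

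The function $\psi=\Phi(\ell-g)$ lies in $H_0^1(\Omega_x)$ and is orthogonal to $\phi_x$. Hence
$$\|\Phi\nabla_y\ell\|^2=\|\nabla_y\psi\|^2-V\|\psi\|^2\ge ca^{-2}\|\psi\|^2 .$$
As $Q=2\int\Phi_x\psi$, Lemma 2 gives
$$|Q|\le C(a/x)\,\|\Phi\nabla_y\ell\|. \tag{5}$$
Together with $\|\Phi_x\|\le C/x$, this proves (4). ∎

The two means nearly agree when $v$ is nearly proportional to the ground state.

**Lemma 4.** *Given $C_0,\eta>0$, there is $\varepsilon>0$ with the following property. If $x\ge1$, $v>0$ on $\Omega_x$, $|\nabla\log v|\le C_0/\operatorname{dist}(\cdot,\partial\Omega_x)$ and $\|v-\phi_x\|\le\varepsilon$, then $|\int\phi_x^2\log(v/\phi_x)|\le\eta$.*

*Proof.* Scale so that $a=1$ and write $\phi=\phi_x$. On the ball of radius $1/2$ about the maximum point of $\phi$ we have $\phi\asymp1$. So $v\asymp1$ there when $\varepsilon$ is small. Integrating along segments from that point gives $|\log v|\le C(1+|\log\operatorname{dist}|)$. Since $\phi\le C\operatorname{dist}$, it follows that $|\phi^2\log(v/\phi)|\le C\phi$.

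Thus $\{\phi\le\theta\}$ contributes $O(\theta)$ to the integral. On $\{\phi>\theta\}$ the integrand is bounded and tends to zero in measure as $\varepsilon\to0$, uniformly in $x$ and $v$. ∎

## 4. Proof of Theorem 1

**Step 1: $N/f$ is nondecreasing for every admissible $v$.** Since $a=o(x)$, some supporting line of $a$, at a point $x_0$, is positive at $0$. In the definition of $f$, replace $a$ on $[0,x_0]$ by this line, keeping $f$ unchanged for $x\ge x_0$. The modified $a$ is concave and at least as large as the original. Differentiating $f=\sqrt a\exp\int a^{-1}$ gives
$$f''=a^{-2}f+(\sqrt a)''\exp\textstyle\int a^{-1}\le Vf .$$
So (3) implies, on $\{N>0\}$,
$$\big(f^2(N/f)'\big)'\ge\|(v/N)_x\|^2Nf\ge0. \tag{6}$$
Thus $N/f$ is a nonnegative convex function of $\int_0^xf^{-2}$. It vanishes at $0$, so it is nondecreasing.

**Step 2: cylinder limits.** Let $v_j>0$ be admissible up to $r_j$. Suppose $x_j\to\infty$ and $(r_j-x_j)/a(x_j)\to\infty$. We claim that, at $x=x_j$,
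$$\|v_j/N_j-\phi_x\|\to0,\qquad g_j-\log N_j\to0,\qquad aP_j\to1. \tag{7}$$

Rescale at $x_j$ and normalize $v_j$ at the maximum point of the ground state. By the Carleson estimate, a subsequence converges locally uniformly, up to the boundary, to a positive harmonic function $v$ on $\mathbb R\times\Omega$ with zero boundary values.

The first Fourier coefficient of $v(s,\cdot)$ is $c_1e^s+c_2e^{-s}$ with $c_1,c_2\ge0$. The Carleson and Harnack estimates bound $\|v(s,\cdot)\|$ by a multiple of this coefficient. That excludes all higher modes, so $v=(c_1e^s+c_2e^{-s})\phi$.

Since $f(x+sa(x))/f(x)\to e^s$, Step 1 forces $c_2=0$. Lemma 4 and dominated convergence now give (7).

**Step 3: a reverse monotonicity formula.** Put $p=P-1/a$. Multiplying (4) by $a/2$ and using $(\log f)'=1/a+a'/(2a)$, we find for large $x$
$$\Big(g-\log f+\frac{ap}2\Big)'\le\frac{a'p-ap^2}2+Q-\frac{cx^2}{2a}Q^2+\frac{Ca}{2x^2}\le\frac{C'a}{x^2}.$$
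The last inequality follows by maximizing in $p$ and $Q$ and using $a'\le a/x$.

Suppose (W) holds, and let $x_j\le x_j'$ both be as in Step 2. Integrate from $x_j$ to $x_j'$ and use (7) at both ends. With Step 1, this gives
$$\frac{N_j(x_j')/f(x_j')}{N_j(x_j)/f(x_j)}\longrightarrow1. \tag{8}$$

In particular, under (W), $N/f$ has a finite positive limit for every positive $v$ admissible up to $\infty$. If two such functions have the same limit, their difference has norm $o(f)$ by (7), and so vanishes by Step 1. This proves uniqueness.

**Step 4: the two tails.** Let $v_r(z)$ be either
$$\frac{f(r)}{m(r)}\mathbf P_z(B^*>r)\qquad\text{or}\qquad\frac{2f(r)}{m(r)}\mathbf P_z(|B_\tau|>r).$$
On $D$ we have $|z|-x=O(a^2/x)=o(a)$. So $v_r$ is admissible up to $r-o(a(r))$, and rescaling at $r$ turns the sphere $|z|=r$ into the section $s=0$.

In the cylinder, the probability of reaching that section from $(-M,y)$ is $(e^{-M\sqrt{-\Delta_\Omega}}1)(y)$. Its norm is $e^{-M}(1+O(e^{-cM}))\int\phi$. By reflection, the probability of exiting in $\{s>0\}$ is half as large. Also $f(r-Ma(r))/f(r)\to e^{-M}$.

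We may therefore choose $M_r\to\infty$ so slowly that $x_r=r-M_ra(r)\ge r/2$ and
$$N_r(x_r)/f(x_r)\to1 .$$
By Step 1, $N_r\le(1+o(1))f$ on $(0,x_r]$. The zero extensions of the $v_r$ are subharmonic there, so the family is locally bounded, and hence locally equicontinuous up to $\partial D$. Every subsequential limit $h\ge0$ is admissible up to $\infty$ and satisfies $N_h\le f$.

Assume (W). Then $N_h/f\to1$. Otherwise we could choose $x_j\to\infty$, and then $r_j$ with $x_{r_j}\ge x_j$, so that (8) fails for $x_j'=x_{r_j}$. By uniqueness, all subsequential limits coincide, for both choices of $v_r$. The assertion about $h/f$ follows from (7).

**Step 5: necessity of (W).** Suppose some subsequential limit $h$ is nonzero. We show that (W) holds. We may assume $a\to\infty$, since otherwise (W) is immediate.

Put $\psi=h/N_h$. Integrate (6) twice, using $\int_x^\infty f^{-2}=a/(2f^2)$ for $x\ge x_0$. This gives
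$$1\ge\frac12\int_{x_0}^\infty a\,\|\psi_x\|^2\,\frac{N_h}f\,dx,$$
and so $\int^\infty a\|\psi_x\|^2dx<\infty$.

For large $j$ define $x_j$ by $a(x_j)=q^j$. If the constant $q$ is large, then
$$\int\phi_{x_j}\phi_{x_{j+1}}\le m(x_j)\|\phi_{x_{j+1}}\|_\infty\le Cq^{-d/2}\le\tfrac14 .$$
By (7), $\|\psi(x_{j+1},\cdot)-\psi(x_j,\cdot)\|\ge1$ for large $j$. Cauchy–Schwarz gives
$$\int_{x_j}^{x_{j+1}}a\|\psi_x\|^2dx\ge\frac{q^j}{x_{j+1}}\ge q^{-2}\int_{x_{j+1}}^{x_{j+2}}\frac a{x^2}\,dx .$$
Summing proves (W). So if (W) fails, both limits in the theorem are zero. ∎

## 5. Proof of Theorem 2

We construct a WKB approximate solution $F$ of $2F_t=F_{xx}-VF$. We then compare $N$ and $e^g$ with $F$, uniformly in time.

### 5.1 Classical trajectories

For $R\ge x\ge x_*$ put
$$T(x,R)=\int_x^R\frac{ds}{\sqrt{V(s)-V(R)}},\qquad k=\sqrt{V(x)-V(R)} .$$

**Lemma 5.** *The equation $T(x,R)=t$ defines a smooth function $R(t,x)$ with $0<R_x\le1$ and $R_t=kR_x$. Regarding $R$ and $k$ as functions of $(t,x)$, we have, uniformly in $t\ge0$,*
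$$|\partial_x^j\log R|+|\partial_x^j\log R_x|\le Cx^{-j}\quad(j=1,2),\qquad|k_x|\le \frac C{xa(x)} .$$
*If $t\ge xa(x)$, then $k\ge c/a(x)$. If $t/(xa(x))\to0$, then $R/x\to1$ and $R_x\to1$.*

*Proof.* Let $\xi(s,R)$ solve $\ddot\xi=V'(\xi)/2$ with $\xi(0)=R$ and $\dot\xi(0)=0$. By conservation of energy, $T(x,R)=t$ means $\xi(t,R)=x$, and then $k=-\dot\xi$.

The derivative $J=\partial_R\xi$ solves $\ddot J=V''(\xi)J/2$ with $J(0)=1$, $\dot J(0)=0$. Since $V''\ge0$, we have $J\ge1$. Also $T\to\infty$ as $R\to\infty$. So $R(t,x)$ is well defined and smooth, with $R_x=1/J$. Differentiating $T=t$ gives
$$R_t=1/T_R,\qquad R_x=1/(kT_R).$$

*The range $R\le2x$.* Measure length in units of $x$ and time in units of $xa(x)$. The potential becomes $V(x\,\cdot)/V(x)$. On $[1,2]$ its derivatives are uniformly bounded, and its first derivative is at most $-c$. So the rescaled time $t/(xa)$ is bounded and comparable to $ka$. All assertions follow from smooth dependence on initial data and $J\ge1$.

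*The range $R\ge2x$.* Here $k\asymp1/a(x)$ by (R). Treat $x$ and $R$ as independent variables. Call a positive function $G$ *tame* if $|(x\partial_x)^i(R\partial_R)^jG|\le C_{ij}G$ for all $i,j$. Then $k$ is tame. We claim that
$$T_R\text{ is tame},\qquad T_R\asymp a(R). \tag{9}$$

Convexity gives $V(s)-V(R)\ge|V'(R)|(R-s)$, so $T\le CRa(R)$. Write
$$T=\int_{x/R}^1G\,d\theta,\qquad G=R\Big(\int_\theta^1R\,|V'(R\theta')|\,d\theta'\Big)^{-1/2}.$$
By (R), $|(R\partial_R)^jG|\le C_jG$ uniformly in $\theta$. Differentiating the lower limit produces only $x/k$ and its derivatives under $x\partial_x$ and $R\partial_R$. These are $O(xa(x))$. Hence
$$|(x\partial_x)^i(R\partial_R)^jT|\le C_{ij}Ra(R).$$

To prove (9) it remains to bound $T_R$ from below. Put $\mu=V(R)$ and define $\omega$ by $\omega(V(s))=1/|V'(s)|$. Then
$$T=\int_0^{V(x)-\mu}\omega(\mu+v)\,v^{-1/2}\,dv .$$
We have $V^{3/2}\omega(V)=1/(2a')$. By concavity of $a$, this is a nonincreasing function of $V$. Thus $-\omega'(v)\ge3\omega(v)/(2v)$. The endpoint term has the favorable sign, so
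$$-\partial_\mu T\ge\frac32\int_x^R\frac{ds}{V(s)\sqrt{V(s)-\mu}}\ge\frac32\int_{R/2}^Ra^3\,ds\ge cRa(R)^3 .$$
Multiplying by $|V'(R)|$ proves (9).

Thus $R_x=1/(kT_R)$ is tame. At fixed $t$, the operator $x\,d/dx$ equals $x\partial_x+(xR_x/R)\,R\partial_R$, and the coefficient $xR_x/R$ is tame and at most $1$. The stated bounds follow. ∎

### 5.2 An approximate solution and a barrier

Fix $\eta>0$. Constants may now depend on $\eta$. By Lemma 2, $\log m$ is a Lipschitz function of $\log x$. Mollifying it gives a smooth $\tilde m$ with $|\log(\tilde m/m)|\le\eta$ and with $(x\partial_x)^j\log\tilde m$ bounded for $j=1,2$. Put
$$S(t,x)=\frac12\int_0^tV(R(s,x))\,ds,\qquad A=\tilde m(R)\sqrt{R_x},\qquad F=Ae^{-S},\qquad b=F_x/F .$$

Both $S_x$ and $-k$ vanish at $t=0$ and have time derivative $V'(R)R_x/2$. Hence $S_x=-k$ and $2S_t+S_x^2=V$. The identity $R_t=kR_x$ gives $(A^2)_t=(kA^2)_x$. Substituting, and using Lemma 5, we get
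$$2F_t-F_{xx}+VF=-A_{xx}e^{-S}=O(x^{-2})F, \tag{10}$$
$$b=k+O(1/x),\qquad|b|\le C/a,\qquad|b_x|\le C/(xa). \tag{11}$$

Define
$$\mathcal L=2\partial_t-\partial_x^2-2b\,\partial_x,\qquad\Lambda_1=\frac t{x^2},\qquad\Lambda_2=\int_x^\infty\frac{a(s)}{s^2}ds,\qquad\Lambda=\min(\Lambda_1,\Lambda_2).$$
We have $a/x\le\Lambda_2$, and $\Lambda_2\to0$ by (W).

Since $b\ge-C/x$, we have $\mathcal L\Lambda_1\ge x^{-2}(2-C\Lambda_1)$. Where $\Lambda_2\le\Lambda_1$ we have $t\ge xa$, and therefore
$$\mathcal L\Lambda_2=(a/x^2)'+2ab/x^2\ge x^{-2}(c-Ca/x).$$
So for a large fixed $x_1$,
$$\mathcal L\Lambda_i\ge cx^{-2}\quad\text{wherever }x\ge x_1\text{ and }\Lambda_i=\Lambda. \tag{12}$$

From now on $N,g,P,Q$ refer to $v=u$. We claim that there is $M$ such that, for all large $x$,
$$|\log(N/F)|\le2\eta,\quad|g-\log F|\le2\eta\qquad\text{if }\ M/2\le t/a(x)^2\le2M. \tag{13}$$
Put $s=t/a(x)^2$ and rescale at $x$. Along subsequences, $u$ converges on the section to
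$$e^{s\Delta_\Omega/2}1=e^{-s/2}\big(\textstyle\int\phi\big)\big(\phi+O_{L^2}(e^{-cM})\big).$$
By Lemma 5, $F=(1+o(1))\tilde m(x)e^{-s/2}$. Lemmas 1 and 4 now give (13) when $M$ is large.

We work in $\mathcal G=\{x\ge x_1,\ t\ge Ma(x)^2\}$. Condition (R) implies $a\to\infty$, so each set $\mathcal G\cap\{t\le t_0\}$ is compact. The parabolic boundary consists of the line $x=x_1$ and the curve $t=Ma(x)^2$.

### 5.3 The upper bound

Take $x_1$ large enough that $\Lambda_2(x_1)$ is small. By (10) and (12), for all large $\kappa$ the function $e^{2\eta}(1+\kappa\Lambda)F$ is a weak supersolution of $2w_t=w_{xx}-Vw$ in $\mathcal G$. By (13) it dominates $N$ on the boundary curve, after increasing $\kappa$ to handle a compact piece.

To handle the line $x=x_1$, let $N_1\le N$ be the sectional norm of the survival probability in $D_1=D\cap\{x>x_1\}$. It satisfies (3) and vanishes at $x=x_1$. The maximum principle gives $N_1\le CF$ in $\mathcal G$. Since $D+(x_1,0)\subset D_1$, for large $t$ we obtain
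$$N(t,x_1)\le N_1(t,2x_1)\le CF(t,2x_1)\le C'F(t,x_1).$$
The last step uses (11). Increasing $\kappa$ again and applying the maximum principle to $N$ gives
$$N\le e^{2\eta}(1+\kappa\Lambda)F\quad\text{in }\mathcal G. \tag{14}$$

### 5.4 The lower bound

Put $E=g-\log F$ and $p=P-b$. By (4) and (10),
$$E_x=p+Q,\qquad 2E_t\ge p_x+2bp+p^2+c(x/a)^2Q^2-Cx^{-2}. \tag{15}$$
We have no pointwise control of $Q_x$, so we average over the length $a(x)$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$, $\int\chi=1$ and $|\chi'|\le C\sqrt\chi$. Write
$$\langle G\rangle(t,x)=\int G(t,x+sa(x))\chi(s)\,ds,\qquad\bar E=\langle E\rangle,\qquad Z^2=\langle p^2\rangle+\frac{x^2}{a^2}\langle Q^2\rangle .$$
The function $\bar E$ is $C^1$ in $t$ and $C^2$ in $x$. With $E_x$ evaluated at $x+sa(x)$,
$$\bar E_x=\int E_x(1+sa')\chi\,ds,$$
$$\bar E_{xx}=-\frac1a\int E_x\,\partial_s\big[(1+sa')^2\chi\big]ds+a''\int E_x\,s\chi\,ds .$$

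We have $a'\le a/x$ and $|a''|\le C/x$. Also $\langle E_x^2\rangle^{1/2}\le CZ$ and $\langle Q^2\rangle^{1/2}\le aZ/x$. By (11), $b$ varies by $O(1/x)$ on the averaging interval. Cauchy–Schwarz therefore gives
$$\bar E_{xx}=-\frac1a\int p\chi'\,ds+O(Z/x)=\langle p_x\rangle+O(Z/x),\qquad b\bar E_x=\langle bp\rangle+O(Z/x).$$
Averaging (15), we conclude that
$$\mathcal L\bar E\ge cZ^2-CZ/x-Cx^{-2}\ge-C'x^{-2}. \tag{16}$$

Take $\kappa$ large, independently of $t_0$, and consider a minimum point of $\bar E+\kappa\Lambda$ on $\mathcal G\cap\{t\le t_0\}$.

* The point lies on the parabolic boundary. Otherwise choose $i$ with $\Lambda_i=\Lambda$ there. Then $\bar E+\kappa\Lambda_i$ also has a minimum there, whereas $\mathcal L(\bar E+\kappa\Lambda_i)>0$ by (12) and (16).
* It does not lie on $x=x_1$ with $t>\max\{Ma(x_1)^2,x_1^2\Lambda_2(x_1)\}$. Indeed, $\bar E_x(t,x_1)$ is bounded uniformly in $t$, by Lemma 1, (5) and (11). So the $x$-derivative there, $\bar E_x-\kappa a(x_1)/x_1^2$, is negative.
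* On the rest of the parabolic boundary, $\bar E+\kappa\Lambda\ge-2\eta$. This follows from (13) for large $x$, and from the choice of $\kappa$ on the remaining compact set.

Since $g\le\log N$, we have proved
$$\langle\log(N/F)\rangle\ge-2\eta-\kappa\Lambda\quad\text{in }\mathcal G. \tag{17}$$

### 5.5 Conclusion

Put $\Gamma(t)=m(R(t))\sqrt{R'(t)}\,e^{-S(t)}$, noting that $R(t)=R(t,x_*)$ and $S(t)=S(t,x_*)$. Fix $x$ and let $t\to\infty$. Then $0\le R(t,x)-R(t)\le x$ and $k\to\sqrt{V(x)}$. Moreover,
$$S(t)-S(t,x)=\int_{x_*}^xk\to\int_{x_*}^x\sqrt V .$$
Since $T_R(x_*,R)-T_R(x,R)\to0$, (9) gives $R_t(t,x)\sim R'(t)$. Using $R_x=R_t/k$, we obtain
$$m(R)\sqrt{R_x}\,e^{-S(t,x)}\sim f(x)\Gamma(t). \tag{18}$$
Also $R'(t)\to0$ and $S'(t)\to0$, so (9) gives $\Gamma(t+s)\sim\Gamma(t)$, locally uniformly in $s$.

Consider the functions $(s,z)\mapsto u(t+s,z)/\Gamma(t)$. By (14), (18) and the monotonicity of $u$ in $x$, they are locally bounded in $L^2$. Their zero extensions are subsolutions of the heat equation, so they are locally bounded and locally equicontinuous up to $\partial D$.

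Let $U$ be any subsequential limit as $t\to\infty$. It solves the heat equation on $\mathbb R\times D$ and is nonincreasing in $s$. By (14) and (17), for all $s$ and all large $x$,
$$N_U/f\le e^{3\eta}(1+\kappa\Lambda_2),\qquad\langle\log(N_U/f)\rangle\ge-3\eta-\kappa\Lambda_2 .$$
The monotone limits $U(\pm\infty,\cdot)$ are harmonic, vanish on $\partial D$, and obey the same bounds. By Theorem 1 they equal $c_\pm h$. Letting $x\to\infty$ and then $\eta\to0$ gives $c_\pm=1$. By monotonicity $U\equiv h$, which proves Theorem 2. ∎

*Proof of the Corollary.* Here $V=\lambda x^{-2\alpha}$ and $m=m_\Omega x^{\alpha(n-1)/2}$, so (W) and (R) hold. The integrals defining $f$ and $T$ converge at $0$. The derivation of (18) is therefore valid with $x_*=0$, which gives the stated normalization of $h$. Then $t=IR^{1+\alpha}/\sqrt\lambda$, so
$$R(t)=\beta t^{1/(1+\alpha)},\qquad S(t)=l\,t^{(1-\alpha)/(1+\alpha)}.$$
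Substitute these in Theorems 1 and 2. Both power prefactors have nonnegative exponents, so the critical moments diverge. ∎

## 6. Proof of Theorem 3

Now $D\ni0$ is any convex domain with $0<\dim L<n$. By (1), $\rho(r)/\log r\to\infty$. A path either reaches $|x|=t^{1/3}$ or stays where $V\ge ct^{-2/3}$, so also $\mathcal S(t)/\log t\to\infty$. Constant paths and rays in $K$ give $\mathcal S(t)\le Ct$ and $\rho(r)\le Cr$.

### 6.1 Upper bounds

By Lemma 1 and Harnack's inequality, it suffices to start with $X_0=0$ and $Y_0$ uniform in $\Omega_0$. We condition on $X$, a standard device for horns (compare [BvdB]).

During a short time interval $I$, survival forces $Y$ to stay in $\bigcup_{s\in I}\Omega_{X_s}$. The killed semigroup of this set has $L^2$ norm $e^{-\lambda_1|I|/2}$ over that interval. Multiply these norms and refine the partition. Since the nonempty sections vary continuously,
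$$\mathbf P(\tau>t\mid X)\le\big(|\Omega_{X_t}|/|\Omega_0|\big)^{1/2}e^{-\mathcal V(X)},\qquad\mathcal V(X)=\tfrac12\int_0^tV(X_s)\,ds .$$

Let $H\subset L$ be closed and convex, and put $Z=\mathbf E[e^{-\mathcal V};X_t\in H]$. If $Z>0$, let $\mathbf Q$ have density $Z^{-1}e^{-\mathcal V}1_{\{X_t\in H\}}$ and put $\gamma(s)=\mathbf E_{\mathbf Q}X_s$. Then $\gamma(t)\in H$, and
$$-\log Z=\mathbf E_{\mathbf Q}\mathcal V+\operatorname{Ent}(\mathbf Q\,|\,\mathbf P)\ge\mathcal V(\gamma)+\tfrac12\int_0^t|\dot\gamma|^2=\mathcal A(\gamma).$$
The first term is estimated by Jensen's inequality. For the second, the Gibbs inequality gives $\operatorname{Ent}\ge\int\theta\cdot d\gamma-\frac12\int|\theta|^2$ for all deterministic step functions $\theta$, and we optimize over $\theta$. Thus, for $r\ge1$,
$$\mathbf P(\tau>t,\ X_t\in H,\ |X_t|\le r)\le Cr^n\exp\Big(-\inf_{\gamma(t)\in H}\mathcal A(\gamma)\Big). \tag{19}$$

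Take $H=L$ and $r=t^2$. Since $\mathbf P(|X_t|>t^2)\le Ce^{-ct^3}$, we get $-\log u(t,z)\ge(1-o(1))\mathcal S(t)$.

Next fix $\varepsilon>0$. Outside an event of probability $O(e^{-c_\varepsilon r^2})$, the motion leaves $B(0,r)$ before time $r^4$ and oscillates by at most $\varepsilon r$ on each interval $[j,j+1]$ with $j\le r^4$. If also $B^*>r$, then by (1) some integer $j\le r^4$ satisfies
$$\tau>j,\qquad(1-2\varepsilon)r\le|X_j|\le r .$$
Cover this shell by $C_\varepsilon$ half-spaces at distance $(1-3\varepsilon)r$ from $0$. Summing (19) gives
$$-\log\mathbf P_z(B^*>r)\ge(1-o(1))\,\rho((1-3\varepsilon)r). \tag{20}$$

### 6.2 Following a path

Let $v(t,z)$ be either $u(t,z)$ or one of the time-independent functions $\mathbf P_z(|B_\tau|>r)$. In both cases
$$|\nabla\log v|\le C/\delta,\qquad v(t,z)\ge\mathbf E_z[v(t-T,B_T);\tau>T]\quad(0\le T\le t). \tag{21}$$

**Lemma 6.** *Suppose $|e|\le C_0$ and $K$ contains the closed ball of radius $5$ in $L$ about $e$. For small $\varepsilon>0$ there are $r_0,c_0>0$, depending only on $D,z,C_0,\varepsilon$, with the following property. For every path $\gamma$ of finite action, duration $t$ and length $\sigma$, there is a point $z'=(\gamma(t)+\varepsilon(r_0+\sigma)e,\,y')\in D$ such that*
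$$v(t,z)\ge c_0\,e^{-(1+C\varepsilon)\mathcal A(\gamma)}\,v(0,z').$$
*The constant $C$ does not depend on $\varepsilon$ or $\gamma$.*

*Proof.* Cut $\gamma$ at times $s_j$ into pieces of length $\ell_j\in[\varepsilon r_j,3\varepsilon r_j]$, where $r_{j+1}=r_j+\ell_j$. If $\sigma<\varepsilon r_0$, use a single short piece. Let $T_j$ and $\mathcal A_j$ be the duration and action of piece $j$.

On piece $j$ choose a point $q_j$ where $V$ is at most its time average over the piece. We can also arrange $V(q_0)\le V(0)$. Put $a_j=a(q_j)$. Then
$$\mathcal A_j\ge\frac{\ell_j^2}{2T_j}+\frac{T_j}{2a_j^2}\ge\frac{\ell_j}{a_j}. \tag{22}$$
Since $|q_j|\le2r_j$, (1) gives $a_j=o(r_j)$. Here and below, $o(\cdot)$ is uniform as $r_0\to\infty$.

Put $\xi_j=\gamma(s_j)+\varepsilon r_je$, so that $|\xi_{j+1}-\xi_j|\le(1+C_0\varepsilon)\ell_j$. If $x$ is within $\varepsilon r_j$ of the segment $[\xi_j,\xi_{j+1}]$, then $|x-q_j-\varepsilon r_je|\le5\varepsilon r_j$, and hence $x-q_j\in K$. So the cylinder
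$$U_j=\{|x|<\varepsilon r_j\}\times\Omega_{q_j}$$
lies in $D$ after translation by any point of that segment.

Let $y_j$ maximize $\phi_{q_j}$, and let $W_j$ be the ball of radius $a_j/2$ about $(0,y_j)$. By the gradient bound, the doubled ball lies in $U_j$, and the normalized ground state of $U_j$ is at least $cr_j^{-n/2}$ on $W_j$. The spectral theorem gives
$$\frac1{|W_j|}\iint_{W_j\times W_j}p^{U_j}_{T_j}\ge c\Big(\frac{a_j}{r_j}\Big)^n\exp\Big(-\frac{T_j}{2a_j^2}-\frac{CT_j}{(\varepsilon r_j)^2}\Big).$$

Move the cylinder with velocity $\nu=(\xi_{j+1}-\xi_j)/T_j$. By the Cameron–Martin formula, the kernel from $\zeta$ to $\zeta'$ in the moving frame acquires the factor $e^{-\nu\cdot(\zeta'-\zeta)-|\nu|^2T_j/2}$. Symmetrizing in $\zeta,\zeta'$ replaces $e^{-\nu\cdot(\zeta'-\zeta)}$ by a hyperbolic cosine, which is at least $1$. For large $r_0$, (21) and (22) therefore give
$$v(t-s_j,\xi_j,y_j)\ge c\,(a_j/r_j)^n\,e^{-(1+C\varepsilon)\mathcal A_j}\,v(t-s_{j+1},\xi_{j+1},y_j).$$

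The segment from $(\xi_{j+1},y_j)$ to $(\xi_{j+1},y_{j+1})$ has length $o(r_j)$ by (1), and $\delta\ge\min(a_j,a_{j+1})$ on it. By (21), $\log v$ changes along it by $o(r_j/a_j+r_{j+1}/a_{j+1})$. The logarithm of $c(a_j/r_j)^n$ is also $o(r_j/a_j)$.

By (22), $r_j/a_j\le\mathcal A_j/\varepsilon$. So these losses total at most $\varepsilon\mathcal A(\gamma)$ when $r_0$ is large. For a single short piece the loss is bounded, because $a_0\ge a(0)$. For the same reason, passing from $z$ to $(\xi_0,y_0)$ costs a bounded factor. Multiplying the inequalities proves the lemma. ∎

### 6.3 Lower bounds

Since $K$ has nonempty interior in $L$, it contains a closed ball of radius $5$ about some $e_0$. Lemma 6 with $v=u$ and $e=e_0$ gives $-\log u(t,z)\le(1+C\varepsilon)\mathcal S(t)+C_\varepsilon$. This proves the assertion about $\tau$.

For the heat kernel, use $p^D_{2t}(z,z)=\|p^D_t(z,\cdot)\|_{L^2(D)}^2$ together with
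$$\|p^D_{t+1}(z,\cdot)\|_{L^2(D)}\le Cu(t,z),\qquad u(t,z)\le Ct^n\|p^D_t(z,\cdot)\|_{L^2(D)}+Ce^{-ct^3}.$$
Since $\mathcal S(t)\le\mathcal S(t+1)\le\mathcal S(t)+V(0)/2$, the assertion follows.

For the exit place, take $\gamma$ with $|\gamma(t)|\ge r$ and $\mathcal A(\gamma)\le\rho(r)+1$. For large $r$ there is a unit vector $\theta\in K$ within $1/4$ of $\gamma(t)/|\gamma(t)|$. Apply Lemma 6 with
$$e=e_0+2(|e_0|+2)\theta,\qquad v(z)=\mathbf P_z(|B_\tau|>(1+\varepsilon)r).$$
Then $e\cdot\gamma(t)\ge2|\gamma(t)|$, so $|z'|\ge(1+2\varepsilon)r$. By (1), $\delta(z')=o(|z'|)$. Comparison with a supporting half-space gives $v(z')\ge1/2$ for large $r$. Hence
$$-\log\mathbf P_z(|B_\tau|>(1+\varepsilon)r)\le(1+C\varepsilon)\rho(r)+C_\varepsilon. \tag{23}$$

Since $|B_\tau|\le B^*$, comparing (23) with (20), used with a smaller $\varepsilon$, shows that
$$\limsup_{r\to\infty}\rho((1+\varepsilon/2)r)/\rho(r)\le1+C\varepsilon .$$
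We can therefore let $\varepsilon\to0$ in (20) and (23). Both tails then have logarithm asymptotic to $-\rho(r)$. ∎
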